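\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ca}{{\rm CA}}
\newcommand{\can}{{\rm CAN}}

\begin{document}

\title{Covering arrays of bounded excess and projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \textit{covering array} of strength two over $v$ symbols is an array in which every two columns contain all $v^2$ ordered pairs of symbols. Its \textit{excess} is the number of rows minus~$v^2$. Excess zero is possible with $v+1$ columns exactly when there is a projective plane of order $v$, and is impossible with $v+2$ columns. We show that, for large $v$, both statements remain true when zero is replaced by an arbitrary constant. If there is no plane of order $v$, then $v+1$ columns require excess at least $c(\log v/\log\log v)^{1/4}$. This follows from a stability theorem for coverings of pairs, which we prove by showing that the deviation from a plane is described by an integer matrix of bounded rank. We also show that $v+2$ columns require excess at least $v^{2/3}/6$ for $v \ge 16$, improving for large $v$ the bound of $3$ obtained by Stevens, Moura and Mendelsohn in 1998.
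\end{abstract}


\section{Introduction}
\label{sec:intro}

A \textit{covering array} $\ca(N,k,v)$ is an $N \times k$ array over $v \ge 2$ symbols such that, in every two columns, each ordered pair of symbols occurs in at least one row. Clearly $N \ge v^2$ when $k \ge 2$, and we call $N-v^2$ the \textit{excess} of the array. For example,
$$
\begin{bmatrix}
0&0&0&0\\
0&1&1&1\\
1&0&1&1\\
1&1&0&1\\
1&1&1&0
\end{bmatrix}
$$
is a $\ca(5,4,2)$, of excess~$1$. Write $\can(k,v)$ for the least $N$ admitting a $\ca(N,k,v)$.

A covering array of excess zero is an orthogonal array. It is classical that an orthogonal array has at most $v+1$ columns, and that one with $v+1$ columns exists if and only if there is a projective plane of order~$v$. However, the nonexistence of an orthogonal array can sometimes be overcome with very few extra rows. There is no pair of orthogonal Latin squares of order~$6$, and yet $\can(4,6)=37$. We ask whether the two classical obstructions can be overcome in the same way.

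\begin{enumerate}
\item[(P1)]
Is $\can(v+1,v)-v^2$ bounded along some infinite sequence of integers $v$ that are not orders of projective planes?

\item[(P2)]
Is $\can(v+2,v)-v^2$ bounded along some infinite sequence of integers $v$?
\end{enumerate}

In 1949, Bruck and Ryser \cite{bruck-ryser} showed that there is no plane of order $v$ when $v \equiv 1,2 \pmod 4$ and $v$ is not a sum of two squares. This includes every $v \equiv 6 \pmod 8$. Their method depends on the incidence matrix of a plane being square. Coverings of pairs having a few more blocks than a plane were studied by Todorov \cite{todorov} and by Chee and Ling \cite{chee-ling}, and Horsley \cite{horsley} extended Fisher's inequality to general coverings. Such coverings are related to problem (P1) by the construction given in Section~\ref{sec:coverings}.

For problem (P2), Stevens, Moura and Mendelsohn \cite{smm} proved in 1998 that $\can(v+2,v) \ge v^2+3$ for $v \ge 4$. In the other direction, $\can(v+2,v) \le v^2+2v-1$ whenever $v+1$ is a prime power \cite{colbourn}.

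A covering array is \textit{uniform} if, in each column, the frequencies of any two symbols differ by at most one. Kokkala, Meagher, Naserasr, Nurmela, \"Osterg{\aa}rd and Stevens \cite{kokkala} showed that a uniform $\ca(N,v+2,v)$ has $N \ge v^2+v-1$. Meagher and Stevens \cite{meagher-stevens} conjectured in 2005 that every covering array can be replaced by a uniform one with the same parameters. This would give a negative answer to~(P2), but the conjecture is open.

To our knowledge, no lower bound growing with $v$ was previously available for either problem. We answer both in the negative.

\begin{theorem}
\label{thm:noplane}
There is a constant $c>0$ such that, if there is no projective plane of order $v \ge 3$, then
$$
\can(v+1,v) \ge v^2 + c\left(\frac{\log v}{\log\log v}\right)^{1/4}.
$$
\end{theorem}

Theorem~\ref{thm:noplane} does not depend on the reason for which the plane fails to exist. We shall show that a covering array with $v+1$ columns and sufficiently small excess $s$ has all but at most $48s$ of its rows in an orthogonal array with $v+1$ columns. With more columns, the excess must grow as a power of~$v$.

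\begin{theorem}
\label{thm:more}
Let $v \ge 16$ and $1 \le d \le \sqrt v$. Then
$$
\can(v+1+d,v) \ge v^2 + \tfrac16 (dv)^{2/3}.
$$
\end{theorem}

The case $d=1$ of Theorem~\ref{thm:more} settles (P2), although it falls short of the linear bound predicted by the conjecture of Meagher and Stevens. Since deleting a column from a covering array leaves a covering array, the two theorems combine to give the following classification.

\begin{corollary}
\label{cor:bounded}
Fix an integer $s \ge 0$. For all sufficiently large $v$ and all $k \ge v+1$, we have $\can(k,v) \le v^2+s$ if and only if $k=v+1$ and there is a projective plane of order~$v$.
\end{corollary}

Section~\ref{sec:coverings} passes from covering arrays to coverings of pairs, and states the stability theorem underlying Theorem~\ref{thm:noplane}. Section~\ref{sec:prelim} contains three counting lemmas, and Section~\ref{sec:completion} treats the completion of a partial plane. We prove the stability theorem and Theorem~\ref{thm:noplane} in Section~\ref{sec:main}, and Theorem~\ref{thm:more} in Section~\ref{sec:more}.


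\section{Projective coverings}
\label{sec:coverings}

Let $q \ge 2$ be an integer and write $n=q^2+q+1$. A \textit{projective covering} of \textit{order} $q$ and \textit{excess} $s$ consists of $n$ \textit{points} and a family of $n+s$ \textit{blocks}, each a set of $q+1$ points, such that every pair of points lies in at least one block. The same set may occur more than once, and its copies then count as distinct blocks. A projective covering of excess zero is a projective plane.

Write $q+1+e(p)$ for the number of blocks containing the point $p$, and $\lambda(p,p')$ for the number containing both of the distinct points $p$ and~$p'$. Counting incidences gives
\begin{equation}
\label{eq:excess}
\sum_{p' \ne p} \big(\lambda(p,p')-1\big) = q\,e(p)
\qquad\text{and}\qquad
\sum_p e(p) = s(q+1).
\end{equation}
In particular, $e(p) \ge 0$. Call $p$ \textit{tight} if $e(p)=0$, and \textit{loose} otherwise. By \eqref{eq:excess}, a pair that includes a tight point lies in exactly one block. Therefore
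\begin{equation}
\label{eq:tight}
\text{two distinct blocks that share a tight point share no other point.}
\end{equation}
Let $h(L)$ be the number of loose points in the block~$L$. Call $L$ \textit{ordinary} if $h(L) \le q/2$, and \textit{exceptional} otherwise.

\begin{theorem}
\label{thm:stability}
There is an absolute constant $C$ with the following property. Let $s \ge 1$ and $q \ge (2s)^{Cs^4}$. Consider a projective covering of order $q$ and excess $s$ in which no pair of points lies in more than $q/2$ blocks. Then at most $48s$ blocks are exceptional, and the ordinary blocks are distinct lines of a projective plane of order $q$ on the same points.
\end{theorem}

Some condition on the multiplicity of pairs is needed for this conclusion. In a plane of order $q$, take lines $\ell$ and $\ell'$ meeting at a point~$o$. Delete the points of $\ell \setminus \{o\}$ and replace each point of $\ell' \setminus \{o\}$ by two copies. Each line other than $\ell$ and $\ell'$ still has $q+1$ points. Split the $2q+1$ points on $\ell'$ into four nearly equal parts, and cover each union of two parts by a block. This gives a projective covering of excess~$4$. Its blocks include $q$ families of size $q$, each family sharing a doubled point, and a plane can contain at most one block from each family.

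The condition holds automatically for coverings that come from covering arrays of small excess.

\begin{proposition}
\label{prop:array}
A $\ca(v^2+s,v+1,v)$ gives a projective covering of order $v$ and excess $s$ in which no pair of points lies in more than $s+1$ blocks.
\end{proposition}

\begin{proof}
Take as points the pairs $(j,a)$, where $j$ is a column and $a$ is a symbol, together with a point~$\infty$. Each column $j$ gives a block consisting of $\infty$ and the $v$ points $(j,a)$. Each row $(r_1,\dots,r_{v+1})$ gives a block consisting of the points $(j,r_j)$. These $v^2+v+1+s$ blocks cover all pairs. A pair contained in a column block lies in no other block. In any two columns, each of the $v^2$ pairs of symbols occurs at least once, and so none occurs more than $s+1$ times.
\end{proof}


\section{Preliminary results}
\label{sec:prelim}

Throughout this section we consider a projective covering of order $q$ and excess $s$, where $1 \le s \le q/6$. We first show that most blocks have few loose points.

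\begin{lemma}
\label{lem:few}
For each $x \ge 2s$, at most $12sq^2/x^2$ blocks $L$ satisfy $h(L) \ge x$. In particular, at most $48s$ blocks are exceptional.
\end{lemma}

\begin{proof}
Let $\beta$ be the number of loose points and put $\mu=\beta/(q+1)$, so that $\mu \le s$ by~\eqref{eq:excess}. A pair that is covered more than once consists of two loose points. It then follows from \eqref{eq:excess} that
$$
\sum_L h(L) = (\beta+s)(q+1),
\qquad
\sum_L h(L)\big(h(L)-1\big) = \beta(\beta-1)+sq(q+1).
$$
Hence $\sum_L h(L)^2 = \beta^2+\beta q+s(q+1)^2$. There are $n+s \le (q+1)^2$ blocks, and so
$$
\sum_L \big(h(L)-\mu\big)^2
\le \beta^2+\beta q+s(q+1)^2-2\beta(\beta+s)+\beta^2
\le s(q+1)(2q+1) \le 3sq^2.
$$
A block with $h(L) \ge x$ contributes at least $x^2/4$ to this sum. For the last statement, take $x=q/2$.
\end{proof}

We next show that two blocks with few loose points cannot meet twice. This is the only place where the condition on the multiplicity of pairs is used.

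\begin{lemma}
\label{lem:twice}
Suppose that no pair of points lies in more than $q/2$ blocks. If distinct blocks $L$ and $M$ share at least two points, then $h(L)h(M) \ge q/3$.
\end{lemma}

\begin{proof}
Let $p,p'$ be distinct points of $L \cap M$. By \eqref{eq:tight}, all points of $L \cap M$ are loose. Let $t=q+1-h(L)$ and $t'=q+1-h(M)$ be the numbers of tight points of $L$ and~$M$.

Let $\mathcal F$ be the family of blocks, other than $L$, that contain a tight point of $L$, and define $\mathcal F'$ in the same way for~$M$. By \eqref{eq:tight}, each block of $\mathcal F$ meets $L$ in a single point, and each block of $\mathcal F'$ meets $M$ in a single point. Therefore $|\mathcal F|=tq$ and $|\mathcal F'|=t'q$, and no block of either family contains $p$ or~$p'$. A tight point of $L$ and a tight point of $M$ lie together in a unique block, which is neither $L$ nor $M$, and so $|\mathcal F \cap \mathcal F'|=tt'$.

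The number of blocks in neither family is therefore
$$
n+s-tq-t'q+tt' = \big(h(L)-1\big)\big(h(M)-1\big)+q+1+s.
$$
These include all the blocks through $p$ or $p'$, of which there are at least $2(q+2)-q/2$. Since $h(L),h(M) \ge 2$, we obtain $h(L)h(M) \ge q/2-s \ge q/3$.
\end{proof}

To measure the deviation from a plane, define a symmetric integer matrix $g$, indexed by the blocks, by
$$
g(L,M)=
\begin{cases}
|L \cap M|-1 & \text{if } L \ne M,\\
0 & \text{if } L=M.
\end{cases}
$$
Call a real function $y$ on the blocks \textit{balanced} if $\sum_{M \ni z} y(M)=0$ for every tight point~$z$.

\begin{lemma}
\label{lem:balanced}
Let $L$ be a block and let $y=g(L,\cdot)$.
\begin{enumerate}
\item[(i)]
The function $y$ is balanced.

\item[(ii)]
If $M$ is ordinary and $y(M)<0$, then $y$ is positive on more than $q/2$ blocks.

\item[(iii)]
If $M$ is ordinary and $y(M)>0$, then $y$ is negative on more than $y(M)\,q/2$ blocks.
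\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a tight point. If $z \in L$, then $y$ vanishes on every block through $z$, by~\eqref{eq:tight}. If $z \notin L$, then each of the $q+1$ points of $L$ lies in exactly one of the $q+1$ blocks through~$z$. This proves~(i).

An ordinary block $M$ has more than $q/2$ tight points. For each of them, the values of $y$ on the other blocks through that point sum to $-y(M)$. By \eqref{eq:tight}, these families of other blocks are pairwise disjoint. In case (ii), each family contains a block on which $y$ is positive. In case (iii), each family contains at least $y(M)$ blocks on which $y$ is negative, because $y \ge -1$ everywhere.
\end{proof}


\section{Completing a partial plane}
\label{sec:completion}

A partial projective plane that lacks only a few lines is known to extend to a plane; see Dow \cite{dow} for a stronger result than we need. We include a short proof of the case required here, using the clique argument of Bruck~\cite{bruck}.

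\begin{proposition}
\label{prop:complete}
Let $\mathcal L$ be a family of $n-\delta$ subsets of size $q+1$ of a set of $n$ points, every two of which share exactly one point. If $q>2\delta^4$, then $\mathcal L$ is contained in the set of lines of a projective plane of order $q$ on these points.
\end{proposition}

\begin{proof}
Call the members of $\mathcal L$ lines, and let $q+1-d(p)$ be the number of lines through the point~$p$. Form a graph on the points in which two points are adjacent if no line contains both. The degree of $p$ is $q\,d(p)$, and $\sum_p d(p)=\delta(q+1)$. Hence $\delta \ge 0$, and $\mathcal L$ is a plane if $\delta=0$. By induction, it is enough to add one line when $\delta \ge 1$.

Counting the lines that meet a given line $L$ shows that $\sum_{p \in L} d(p)=\delta$. A point $p \notin L$ has exactly $d(p)$ neighbors on $L$, because the lines through $p$ meet $L$ in distinct points. At most $\delta$ points of $L$ have positive degree, and so $d(p) \le \delta$ for all points~$p$.

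Let $p$ and $p'$ be distinct points, and write $d=d(p)$ and $d'=d(p')$. We count their common neighbors by discarding those neighbors of $p$ that equal $p'$ or lie on a line through~$p'$. The number that remain is
\begin{align}
qd-1-(q+1-d')(d-1) &= q-1+(d-1)(d'-1) \ge q-1 && \text{if $p,p'$ are adjacent}, \label{eq:adj}\\
qd-(q-d')d &= dd' \le \delta^2 && \text{otherwise}. \label{eq:nonadj}
\end{align}

Choose a point $p$ with $d=d(p) \ge 1$, and let $U$ be its set of $qd$ neighbors. For $x \in U$, let $U_x$ consist of $x$ and its neighbors in~$U$. Then $|U_x| \ge q$ by \eqref{eq:adj}, and $|U_x \cap U_{x'}| \le \delta^2$ for distinct nonadjacent $x,x'$ by~\eqref{eq:nonadj}. An independent set of size $d+1$ in $U$ would give
$$
qd \ge (d+1)q-\binom{d+1}{2}\delta^2,
$$
and so $q \le \delta^4$. A largest independent set $\{x_1,\dots,x_m\}$ in $U$ therefore has $m \le \delta$. The set $U_{x_1} \setminus (U_{x_2} \cup \dots \cup U_{x_m})$ is a clique, since two nonadjacent points of it could replace~$x_1$. Extend it to a maximal clique $Q$ of the whole graph. Then $|Q| \ge q-\delta^3>\delta^3$.

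By maximality and \eqref{eq:nonadj}, a point outside $Q$ has at most $\delta^2$ neighbors in~$Q$. If some line were disjoint from $Q$, then each point of $Q$ would have a neighbor among the at most $\delta$ points of positive degree on that line, giving $|Q| \le \delta^3$. Hence every line meets $Q$, and does so in exactly one point because $Q$ is a clique.

Finally, since $\delta(q+1)<n$, some point $z$ has $d(z)=0$. It lies outside $Q$, and the $q+1$ lines through it partition the other points. Therefore $|Q|=q+1$, and we may add $Q$ to~$\mathcal L$.
\end{proof}


\section{Proof of Theorem~\ref{thm:noplane}}
\label{sec:main}

We prove Theorem~\ref{thm:stability} and then deduce Theorem~\ref{thm:noplane}. We have not tried to optimize the constants. Put
$$
\rho = 12 \cdot 10^7 s^4
\qquad\text{and}\qquad
K=(11000s^2)^{\rho}.
$$
Fix a projective covering of order $q$ and excess $s \ge 1$ in which no pair lies in more than $q/2$ blocks, and suppose that
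\begin{equation}
\label{eq:large}
q \ge 784\,sK^2.
\end{equation}
Since $11000s^2 \le (2s)^{14}$ and $784s \le (2s)^{10}$, this holds under the hypothesis of Theorem~\ref{thm:stability} with $C=4 \cdot 10^9$. It implies that $q \ge 10^{10}s^5$, which is enough for every estimate below except the pigeonhole step in the proof of Theorem~\ref{thm:stability}.

Let $Z$ be the set of ordinary blocks $L$ for which $g(L,M) \ne 0$ for some ordinary block~$M$. Our aim is to show that $Z$ is empty. Because $g$ is symmetric,
\begin{equation}
\label{eq:support}
\text{for $L \in Z$, the function $g(L,\cdot)$ vanishes on all ordinary blocks outside $Z$.}
\end{equation}
Call a block $L$ \textit{light} if $h(L)<7\sqrt{sq}$. Light blocks are ordinary, and by Lemma~\ref{lem:few} fewer than $q/4$ blocks fail to be light.

Our first lemma shows that $Z$ has size $O(s^2q)$, and that each of its blocks meets more than $q/4$ of the others at least twice.

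\begin{lemma}
\label{lem:Z}
\mbox{}
\begin{enumerate}
\item[(i)]
For each $L \in Z$, more than $q/4$ light blocks $M \in Z$ satisfy $g(L,M) \ge 1$.

\item[(ii)]
$|Z| \le 5292\,s^2q$.

\item[(iii)]
On $Z \times Z$, the matrix $g$ takes at most $11000s^2$ different values.
\end{enumerate}
\end{lemma}

\begin{proof}
\mbox{}
\begin{enumerate}
\item[(i)]
The function $g(L,\cdot)$ is nonzero on some ordinary block. If it is positive there, then by Lemma~\ref{lem:balanced}~(iii) it is negative on more than $q/2>48s$ blocks. In either case it is negative on some ordinary block. By Lemma~\ref{lem:balanced}~(ii), it is then positive on more than $q/2$ blocks. More than $q/4$ of these are light, and they belong to $Z$ by~\eqref{eq:support}.

\item[(ii)]
By (i) and Lemma~\ref{lem:twice}, each $L \in Z$ satisfies
$$
h(L) \ge \frac{q/3}{7\sqrt{sq}} = \frac{1}{21}\sqrt{\frac qs}.
$$
The right-hand side is at least $2s$, so we may take it as $x$ in Lemma~\ref{lem:few}.

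\item[(iii)]
Let $L,M \in Z$. By \eqref{eq:support}, the function $g(L,\cdot)$ is negative on at most $|Z|+48s$ blocks. Lemma~\ref{lem:balanced}~(iii) and part (ii) then give
$$
-1 \le g(L,M) \le \frac{2(|Z|+48s)}{q} \le 10584s^2+1. \qedhere
$$
\end{enumerate}
\end{proof}

Say that $L,L' \in Z$ have the same \textit{type} if $g(L,M)=g(L',M)$ for all $M \in Z$. The next lemma bounds the number of types independently of~$q$.

\begin{lemma}
\label{lem:types}
There are at most $K$ types.
\end{lemma}

\begin{proof}
Let $W_0$ be the space of balanced functions that vanish outside~$Z$. Let $G$ be the symmetric $0$--$1$ matrix, indexed by $Z$, in which $G(L,M)=1$ exactly when $L$ and $M$ are distinct and share a tight point. For $y \in W_0$ and $M \in Z$, sum the balance conditions over the tight points of~$M$. Using \eqref{eq:tight}, we obtain
$$
\big(q+1-h(M)\big)\,y(M)+(Gy)(M)=0.
$$
All blocks of $Z$ are ordinary, so $y^{\mathsf T}Gy \le -(q/2)\,y^{\mathsf T}y$ for every $y \in W_0$. By the Courant--Fischer theorem, $G$ has at least $\dim W_0$ eigenvalues that are at most $-q/2$. Therefore
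$$
\frac{q^2}{4}\dim W_0 \le \operatorname{tr} G^2 \le |Z|^2,
$$
and Lemma~\ref{lem:Z}~(ii) gives $\dim W_0 \le 4 \cdot 5292^2 s^4$.

Now let $W$ be the space of balanced functions that vanish on all ordinary blocks outside~$Z$. Then $\dim W \le \dim W_0+48s \le \rho$. By Lemma~\ref{lem:balanced}~(i) and \eqref{eq:support}, we have $g(L,\cdot) \in W$ for each $L \in Z$. The restriction of $g$ to $Z \times Z$ therefore has rank at most~$\rho$. Choose at most $\rho$ columns that span its column space. Each row is determined by its entries in these columns, and the result follows from Lemma~\ref{lem:Z}~(iii).
\end{proof}

We now use two large sets of blocks, each of a single type, to make a sum of squares negative.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The bound on the number of exceptional blocks is part of Lemma~\ref{lem:few}. Assume that $Z$ is nonempty, and put $m=\lceil 7\sqrt{sq}\,\rceil$. By \eqref{eq:large} we have $q/(4K) \ge 7\sqrt{sq}$. It follows from Lemma~\ref{lem:types} that every set of more than $q/4$ blocks of $Z$ contains $m$ blocks of the same type.

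By Lemma~\ref{lem:Z}~(i), there is therefore a set $S \subseteq Z$ of $m$ light blocks of the same type. Choose $L_0 \in S$ and apply Lemma~\ref{lem:Z}~(i) to~$L_0$. This gives a set $T \subseteq Z$ of $m$ light blocks, all of one type, such that $g(L_0,M) \ge 1$ for each $M \in T$.

If $L$ and $L'$ have the same type, then $g(L,L')=g(L',L')=0$. Hence two distinct blocks of $S$ share exactly one point, and so do two distinct blocks of~$T$. On the other hand, for $L \in S$ and $M \in T$ we have $g(L,M)=g(L_0,M) \ge 1$. Thus $S$ and $T$ are disjoint, and each block of $S$ shares at least two points with each block of~$T$. These shared points are loose, by~\eqref{eq:tight}.

Let $a_p$ and $b_p$ be the numbers of blocks of $S$ and of $T$ that contain the point~$p$. Each block of $S \cup T$ has at most $m$ loose points. Summing over the loose points $p$, we therefore have
$$
\sum_p a_p^2 \le m^2+m(m-1),
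\qquad
\sum_p b_p^2 \le m^2+m(m-1),
\qquad
\sum_p a_pb_p \ge 2m^2.
$$
These give $\sum_p (a_p-b_p)^2 \le -2m$, which is impossible.

Hence $Z$ is empty, and every two ordinary blocks share exactly one point. No point can lie in more than $q+1$ such blocks, so there are at most $n$ of them. There are also at least $n-47s$ of them. Since $q>2(47s)^4$, Proposition~\ref{prop:complete} extends the ordinary blocks to a projective plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noplane}]
Let $s=\can(v+1,v)-v^2$. There is no plane of order $v$, so $s \ge 1$. If $v \ge (2s)^{Cs^4}$, then $s+1 \le v/2$, and Proposition~\ref{prop:array} and Theorem~\ref{thm:stability} together produce a plane of order~$v$. Therefore
$$
Cs^4\log(2s)>\log v,
$$
which gives the stated bound for a suitable absolute constant $c>0$.
\end{proof}

The same argument describes the structure of the array. Take a $\ca(v^2+s,v+1,v)$ with $s \ge 1$ and $v \ge (2s)^{Cs^4}$. In the covering of Proposition~\ref{prop:array}, the point $\infty$ is tight and each column block has at most $s$ loose points. The column blocks are therefore ordinary, and so they are the lines through $\infty$ in the resulting plane. The other $v^2$ lines form an orthogonal array that contains all but at most $48s$ rows of the covering array, as claimed in Section~\ref{sec:intro}.


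\section{Proof of Theorem~\ref{thm:more}}
\label{sec:more}

We count agreements between rows, as Kokkala et al.\ \cite{kokkala} do for uniform arrays. In a nonuniform array, a few pairs of symbols of high multiplicity can dominate the total count. We avoid this by applying the count to a single well-chosen row.

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Let $k=v+1+d$, and assume that there is a $\ca(N,k,v)$ with $N=v^2+s$ and $s<(dv)^{2/3}/6$. The conditions on $v$ and $d$ give $k \le 4v/3$ and $s \le v/6$.

Let the symbol $a$ occur $v+e_j(a)$ times in column $j$, and let the pair $(a,b)$ occur $1+X_{ij}(a,b)$ times in columns $i$ and~$j$. The numbers $X_{ij}(a,b)$ are nonnegative, and
\begin{equation}
\label{eq:margins}
\sum_b X_{ij}(a,b)=e_i(a), \qquad \sum_a X_{ij}(a,b)=e_j(b), \qquad \sum_a e_j(a)=s.
\end{equation}
For a row $r=(r_1,\dots,r_k)$, define
$$
x(r)=\sum_j e_j(r_j)
\qquad\text{and}\qquad
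E(r)=\sum_{i<j} X_{ij}(r_i,r_j).
$$

Let $\alpha(r,r')$ be the number of columns in which the rows $r$ and $r'$ agree. Summing over the $N-1$ rows $r'$ other than $r$, we have
$$
\sum_{r'} \alpha(r,r')=k(v-1)+x(r)
\qquad\text{and}\qquad
\sum_{r'} \binom{\alpha(r,r')}{2}=E(r).
$$
Since $\binom{\alpha}{2} \ge \alpha-1$ for each nonnegative integer $\alpha$, every row $r$ satisfies
\begin{equation}
\label{eq:lower}
E(r) \ge k(v-1)-(N-1) = d(v-1)-s > \tfrac23\,dv.
\end{equation}
In particular, $s \ge 1$.

Write $E(r)=E_1(r)+E_2(r)$, where $E_1(r)$ is the sum of the terms $X_{ij}(r_i,r_j)$ that are at most~$\sqrt s$. The term $X_{ij}(a,b)$ occurs for exactly $1+X_{ij}(a,b)$ rows, and so \eqref{eq:margins} gives
$$
\frac1N\sum_r E_1(r) \le \frac{1}{v^2}\binom k2 (1+\sqrt s)\,s \le \frac{16}{9}\,s^{3/2}.
$$
Similarly,
$$
\frac1N\sum_r x(r) = \frac1N \sum_{j,a} e_j(a)\big(v+e_j(a)\big) \le \frac{ks(v+s)}{v^2} \le \frac{14}{9}\,s.
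$$
Each of $E_1$ and $x$ exceeds twice its bound on fewer than half of the rows. We may therefore choose a row $r$ with $E_1(r) \le \frac{32}{9}s^{3/2}$ and $x(r) \le \frac{28}{9}s$.

By \eqref{eq:margins}, we have $X_{ij}(a,b)^2 \le e_i(a)e_j(b)$. Each term of $E_2(r)$ exceeds $\sqrt s$, and so
$$
E_2(r) \le \frac{1}{\sqrt s}\sum_{i<j} e_i(r_i)e_j(r_j) \le \frac{x(r)^2}{2\sqrt s} < 5s^{3/2}.
$$
Hence $E(r)<9s^{3/2}<9dv/6^{3/2}<\frac23\,dv$, contradicting~\eqref{eq:lower}.
\end{proof}


\section{Open problems}

Our results leave the following questions open.

\begin{enumerate}
\item
Can the excess in Theorem~\ref{thm:noplane} be increased to a power of~$v$? The only step of our proof that needs $q$ to be superpolynomial in $s$ is the passage, in Lemma~\ref{lem:types}, from the rank of a matrix to its number of distinct rows.

\item
Is $\can(v+2,v) \ge v^2+v-1$ for all $v$, as the conjecture of Meagher and Stevens would imply? Any linear lower bound would determine the order of magnitude of the excess when $v+1$ is a prime power.

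\item
Does every projective covering of bounded excess and sufficiently large order $q$ force the existence of a plane of order~$q$? Theorem~\ref{thm:stability} shows this only when no pair lies in more than $q/2$ blocks. The example in Section~\ref{sec:coverings} violates that condition, but it is itself built from a plane.
\end{enumerate}


\end{document}
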